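# Correcting Bursty/Localized Deletions: The Optimal Dependence on the Window Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $t$-localized deletion removes up to $t$ symbols from an unknown window of length $t$. Ye, Sun and Ge corrected this error with redundancy $\log n+(t-1)\log\log n+O_{q,t}(1)$ when $t<q$, or when $q$ is even and $t<2q$. Ye and Ge recently achieved $\log n+O_{q,t}(1)$ for all fixed $q$ and $t$. We determine the best possible constant to first order in $t$. For every fixed $q\ge2$ and all $n$ and $t$, we construct codes with redundancy
$$\log(n+q^t)+t\log q+O_q(t^{19/20}).$$
They correct any replacement of a substring by a sequence of a different length, both lengths being at most $t$. For this error model the bound is optimal up to its last term whenever $n\ge3t$. For bursts and localized deletions, the same holds if also $n\ge q^t$.

## I. Introduction

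A deletion shifts all later symbols, so the receiver must find where it occurred as well as what was lost. One deletion can be corrected with $\log n+O(1)$ redundant bits over any fixed alphabet [1], [2]. Three lines of work extend this to several errors that lie close together.

The first concerns a burst of at most $t$ consecutive deletions. Levenshtein [3] settled the case $q=t=2$, and Schoeny *et al.* [4] studied general $t$. Lenz and Polyanskii [5] reached redundancy $\log n+O_t(\log\log n)$.

The second concerns $t$-localized deletions, introduced in [4]. Bitar *et al.* [6] gave binary codes with redundancy $\log n+O(t\log^2(t\log n))$. Ye, Sun and Ge [7] obtained $\log n+(t-1)\log\log n+O_{q,t}(1)$ for both models, provided that $t<q$, or that $q$ is even and $t<2q$.

The third concerns substring edits, which replace at most $t$ consecutive symbols by at most $t$ others [8], [9]. When the two lengths differ, Ye and Ge [10] achieved $\log n+O_{q,t}(1)$. This covers both deletion models and is the best previous result for fixed $t$.

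The dependence on $n$ is therefore settled, but the dependence on $t$ is not. Sphere packing requires $\log n+t\log q-O(1)$ bits. The bound of [10] is stated for fixed $t$, and the greedy bound of [8] is $2\log n+2t\log q+O(\log t)$. Our contributions, for fixed $q$, are:

- the optimal redundancy $\log n+t\log q+O_q(t^{19/20})$ for $t$-localized deletions and for bursts of at most $t$ deletions, for all $n\ge\max\{q^t,3t\}$;
- the optimal redundancy $\log(n+q^t)+t\log q+O_q(t^{19/20})$ for substring edits of unequal lengths, for all $n\ge3t$.

The error term does not depend on $n$. The results thus apply to fixed $t$, as in [7] and [10], and also to growing $t$.

### A. Comparison

*1) Method:* The codes in [5]–[7] locate the error closely and then correct it with a separate syndrome. For unequal edits, a separate syndrome that works on a window of length $2t$ already costs $(2t-1)\log q$ bits (Lemma II.2).

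We pay this price, but locate the error only to within about $q^t$ positions, which saves $t\log q$ bits. Half of our main syndrome determines the lost symbols. The other half depends on the symbols following the edit and serves as its address. Which half is which depends on the unknown window, and a few inner products resolve this. Where addresses repeat too often, our position estimate automatically becomes finer. This is why no $\log\log n$ term appears.

*2) Borrowed tools:* Locating an error by a VT-type sum over marked positions follows [5], [6], [9], [10]. Our marks and units are forms of locally consistent parsing [11], [12], built from symmetry breaking [13]–[15]. Fingerprints and local colourings follow [16], [17]. The use of inner products comes from Behrend's sphere argument [18], which Yekhanin [19] has applied to codes in the Hamming metric.

Section II gives definitions and lower bounds, and Section III collects auxiliary results. Section IV constructs the position-estimation code. Section V proves the main theorem, and Section VI concludes.

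## II. Preliminary

Let $\Sigma_q=\{0,\dots,q-1\}$. Intervals are intervals of integers, $\mathbf x_I$ is the restriction of $\mathbf x$ to $I$, and logarithms are binary. The redundancy of $\mathcal C\subseteq\Sigma_q^n$ is $\rho(\mathcal C)=\log(q^n/|\mathcal C|)$. A *syndrome of $r$ bits* is a function with at most $2^r$ values.

**Definition II.1.** A *$t$-edit* replaces a substring of length at most $t$ by a sequence of length at most $t$. Either may be empty. The edit is *unequal* if the two lengths differ. A code *corrects* a class of errors if these errors cannot turn two distinct codewords into the same sequence.

Bursts of at most $t$ deletions and $t$-localized deletions are unequal $t$-edits. The absence of an error is recognized from the length.

**Lemma II.1.** Suppose unequal $t$-edits turn distinct $\mathbf x,\mathbf x'\in\Sigma_q^n$ into the same sequence. Up to exchanging $\mathbf x$ and $\mathbf x'$, we can write
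$$\mathbf x=\mathbf{a\,u\,b\,v'c},\qquad \mathbf x'=\mathbf{a\,v\,b\,u'c},\tag{1}$$
where $\mathbf u,\mathbf v,\mathbf u',\mathbf v'$ have length at most $t$ and $s=|\mathbf u|-|\mathbf v|=|\mathbf u'|-|\mathbf v'|\ne0$. Unless $\mathbf b$ is empty, we can also require that $\mathbf x$ and $\mathbf x'$ differ immediately after $\mathbf a$ and immediately before $\mathbf c$.

*Proof.* Sequences that agree outside a window of length $w\le2t-1$ have the form (1), with $\mathbf b$ empty and $|\mathbf u|=|\mathbf u'|=\min\{t,w\}$. This covers overlapping edits, and for disjoint edits (1) is immediate.

Suppose $\mathbf b$ is nonempty and $\mathbf ub_1$, $\mathbf vb_1$ begin with the same symbol. Move this symbol into $\mathbf a$, and let the remainders of $\mathbf ub_1$, $\mathbf vb_1$ be the new $\mathbf u$, $\mathbf v$. This shortens $\mathbf b$. Repeat at both ends for as long as possible. ∎

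We call such a representation a *conflict* and put $\mathbf y=\mathbf{a\,v\,b\,v'c}$. Its *two edits* are $\mathbf y\to\mathbf x$ and $\mathbf y\to\mathbf x'$.

The following lower bounds are standard (cf. [3], [4], [10]). We include the proof because we need them uniformly in $t$.

**Lemma II.2.** Let $n\ge3t$. If $\mathcal C$ corrects a burst of exactly $t$ deletions, then $\rho(\mathcal C)\ge\log n+t\log q-O(1)$. If it corrects an unequal $t$-edit, then also $\rho(\mathcal C)\ge(2t-1)\log q$.

*Proof.* Let $r(\mathbf x)$ count the indices $i$ with $x_i\ne x_{i+t}$. A burst of $t$ deletions in $\mathbf x$ has $r(\mathbf x)+1$ distinct outcomes. Hence $O(q^{n-t}/n)$ codewords satisfy $r\ge(n-2t)/4$. Every other codeword is determined by its prefix of length $n-t$, which also has $r<(n-2t)/4$. By Chebyshev's inequality there are $O(q^{n-t}/n)$ such prefixes. The second bound holds because two codewords cannot agree outside a window of length $2t-1$. ∎

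A sequence is *$g$-periodic* if it has a period at most $g$. The theorem of Fine and Wilf [20] says that a sequence of length at least $\pi+\pi'$ with periods $\pi,\pi'$ has period $\gcd(\pi,\pi')$. We use it in the following form.

**(FW)** Two $g$-periodic substrings that overlap in $2g$ symbols have the same least period, and so does their union. A $g$-periodic sequence on a given interval is determined by any $2g$ consecutive symbols.

From now on, implied constants depend only on $q$, and $\tilde O$ hides powers of $\log t$. We assume that $t$ exceeds a constant depending on $q$. Smaller $t$ are covered by the code for this constant.

## III. Auxiliary Results

### A. Fingerprints and marks

Identify a finite set $\mathcal A$ with $[0,|\mathcal A|)$. Given $a\in\mathcal A$ and a list of $r$ elements, let $p\ge2$ be least such that $a\not\equiv a'\pmod p$ for every $a'\ne a$ in the list. The *fingerprint* of $a$ is $(p,\,a\bmod p)$. The product of the nonzero differences is divisible by $\operatorname{lcm}(1,\dots,p-1)\ge2^{p-2}$, so $p\le r\log|\mathcal A|+2$. By definition:

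**(FP)** If $a'$ is in the list of $a$ and has the same fingerprint as $a$, relative to any list, then $a'=a$.

**Lemma III.1.** There is an integer $\Lambda=O(\log t)$, $\Lambda\ge50$, with the following property. For $g\le t^4$ and $\log\log|\mathcal A|\le t^2$, there is a rule selecting positions, called *$g$-marks*, in every sequence $\mathbf z$ over $\mathcal A$, such that:

- **(M1)** Whether $i$ is marked depends only on the symbols within distance $\Lambda g$ of $i$, with blanks beyond the ends.
- **(M2)** Distinct marks are more than $g$ apart.
- **(M3)** If $i$ is marked, then $\mathbf z_{[i,i+2g]}$ exists and is not $g$-periodic.
- **(M4)** If $[a,b]$ contains no mark, then $\mathbf z_{[a+\Lambda g,\,b-\Lambda g]}$ is $g$-periodic.

*Proof.* Call $i$ *active* if $\mathbf z_{[i,i+2g]}$ exists and is not $g$-periodic, and colour $i$ by this substring. Active positions at distance at most $g$ have different colours, since otherwise their distance would be a period. Replace each colour by its fingerprint relative to the colours within distance $g$, and then do so again. Nearby colours remain different, and they now have $O(\log t)$ bits.

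Process the bits in turn. For each bit, discard every remaining position that has a $1$ there and is within distance $g$ of a remaining position with a $0$. Mark the survivors. This gives (M1)–(M3), and every active position is within distance $O(g\log t)$ of a mark. For suitable $\Lambda$, the inner interval in (M4) therefore has no active position. Apply (FW) to consecutive windows. ∎

### B. Two short edits

Suppose some letters of $\mathcal A$ are *flagged*, and let $J\le r$. Distinct sequences are *linked* if both of the following hold:

- They differ by at most two disjoint $J$-edits, with at most $r$ flagged letters between the edits.
- In both sequences, each edited substring is within distance $r$ of a flagged letter.

**Lemma III.2.** Some syndrome of $O(J\log|\mathcal A|+\log r)$ bits separates all linked pairs.

*Proof.* Store the number of flagged letters modulo $2J+1$. We may then assume that the two sequences have equally many. Number these letters from the left. For $\varepsilon\in\{0,1\}$, cut before each one whose number is $10r\varepsilon$ modulo $20r$.

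The stretch from $r$ letters before the first edit to $r$ letters after the second has at most $5r$ flagged letters. So for some $\varepsilon$, the sequences differ in exactly one segment, and these two segments are linked. A segment is linked to at most $r^{O(1)}|\mathcal A|^{O(J)}$ others. Colour the countable graph of segments greedily. For each $\varepsilon$, store the sum of the segment colours modulo the number of colours. ∎

When applying this lemma, we merge overlapping edits into one edit of at most twice the length.

### C. Sparse sequences and units

A *pattern set* is a set $S\subseteq\Sigma_q^w$ with $w\le t^2$ and $|S|\le q^{w-t}$. An *occurrence* of $S$ is an occurrence of one of its members as a substring. For $\pi\le t^2-t$, the sequences of length $t+\pi$ and period $\pi$ form a pattern set $S_\pi$.

Fix a family $\mathcal F$ of at most $2^{t^2}$ pattern sets that includes every $S_\pi$. A sequence is *sparse* if it has fewer than $t^5$ occurrences of each $S\in\mathcal F$, and no nonempty substring is repeated $4t$ times in succession.

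**Lemma III.3.** Every $\mathbf x$ can be factored into a sequence $Z(\mathbf x)$ of sparse substrings of length $2^{O(t\log t)}$, called *units*, such that:

- **(U1)** Replacing a substring of $\mathbf x$ changes only units within $O(t^2)$ units of it. In particular, a $t$-edit induces a $K$-edit of $Z(\mathbf x)$, where $K=O(t^2)$.
- **(U2)** Suppose a substring of length at least $t^4$ has period $\pi\le t$. Apart from $O(t^3)$ symbols at each end, it consists of repetitions of one group of units of total length $\pi$.
- **(U3)** For uniform $\mathbf x\in\Sigma_q^n$, the expected number of units is $O(t(1+n/q^t))$.

*Proof.* Start with single symbols as units and perform $\lceil t\log q\rceil$ rounds. In each round, put $1$-marks on the sequence of units. Cut before every mark, and before every position farther than $5t$ from all marks. The resulting groups have at most $11t$ units. Merge a group into one unit if its concatenation is sparse, and otherwise leave its units unchanged.

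Whether a boundary survives a round depends on the $O(t)$ nearest units. This gives (U1). It also shows that a $\pi$-periodic set of boundaries stays $\pi$-periodic, except within $O(t^2)$ further symbols at each end. The set stays nonempty because groups are bounded. This gives (U2).

Let $\beta$ be the largest number of disjoint non-sparse substrings of $\mathbf x$. In each round, at most $\beta$ groups are non-sparse. By (M4), a position farther than $5t$ from all marks and from both ends begins a run of $4t$ equal units. There are at most $4t\beta$ such positions. So a round reduces $N$ units to at most $N/2+O(t(\beta+1))$, and finally
$$|Z(\mathbf x)|\le n/q^t+O(t(\beta+1)).$$

Among $t^5$ occurrences of a pattern set, $t^3$ are disjoint. A random sequence of length $q^t$ is therefore non-sparse with probability at most
$$2^{t^2}\binom{q^t}{t^3}q^{-t^4}+q^t\sum_{\pi\ge1}q^{-(4t-1)\pi}\le q^{-t}.$$
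Counting substrings of length above and at most $q^t$ separately gives $\mathbb E\beta\le2n/q^t$. ∎

### D. Pieces

Put
$$m=\lceil t^{1/20}\rceil,\quad h=\lceil\sqrt{t/m^3}\,\rceil,\quad \ell=h^2,\quad \lambda=\Lambda m\ell,\quad M=m^3+2m^2,\quad k=t^{11}.$$
Then
$$t\le M\ell=t+O(t^{19/20}),\qquad M^3h=O(t^{7/8}),\qquad M^6=O(t^{9/10}).\tag{2}$$

Cut $\mathbf x$ before each $(m\ell)$-mark, obtaining *phrases*. Of a phrase longer than $4\lambda$, keep only the first $2\lambda$ and the last $2\lambda$ symbols. Divide the kept symbols of each phrase into *pieces* of length $\ell$, padding the last with zeros. A piece without padding is *full*.

Each piece carries a *tag*, consisting of its index in its phrase and the reduced length of that phrase. A length $e$ reduces to $e$ if $e<3k$, and to $3k+(e\bmod3k)$ otherwise. Let $X(\mathbf x)$ be the sequence of tagged pieces. In sums and inner products, we read a piece as a vector in $[0,q^h)^h\subset\mathbb Z^h$.

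**Lemma III.4.**

1. A phrase is determined by its length and its pieces.
2. Of two consecutive pieces, at least one is full.
3. An unequal $t$-edit induces an $M$-edit of $X(\mathbf x)$ that replaces whole phrases. The old and new pieces have different strings of tags.

*Proof.* Part 1 follows from (M4) and (FW). A phrase beginning at a mark is longer than $m\ell$, which gives part 2.

Only phrases within distance $\lambda+1$ of the edit change. There are at most $m^2+O(\Lambda)$ of them, and they keep at most $t+O(\lambda)$ symbols. So they have at most $M$ pieces. The sum of their reduced lengths changes modulo $3k$. ∎

### E. The main syndrome

Put $L=40M$ and $P=50M$, and write $X=X(\mathbf x)$. Let $\phi_i$ consist of:

- the tag of $X_i$;
- its fingerprint relative to the previous $P$ pieces;
- the least $\pi\in[1,P]$ with $X_{i-\pi}=X_i$, if there is one.

The sequence $\phi(\mathbf x)$ is the *profile* of $\mathbf x$. Its letters have $O(\log t)$ bits, and it determines which pieces within distance $P$ are equal. We pad $X$ and $\phi$ with blanks on the left.

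Call $j$ *recurrent* if $X_{(j-M-L,\,j-M]}$ also occurs $\pi$ places earlier for some $\pi\in[1,P]$. Define positive integers $\kappa_j$ as follows.

- If $j$ is not recurrent, $\kappa_j$ is an integer above $2P$ encoding $\phi_{(j-M-L,\,j-M]}$.
- If $j$ is recurrent, let $r_j$ be the start of the longest $M$-periodic suffix of $X_{[1,j-M]}$. Then $\kappa_j$ is the least positive integer different from all $\kappa_i$ with $i\in[j-P,j)\cup[r_j-M,r_j)$.

Let $\gamma_j$ be a positive integer encoding $\phi_{(j-M-4P,\,j-M]}$, and put
$$A_j=\gamma_j\,(1,\kappa_j,\dots,\kappa_j^{2M-1}).$$
Its entries are at most some $\Gamma=2^{\tilde O(M^2)}$. The definitions and (FP) give two properties.

- **(A1)** $A_j$ depends only on $\phi_{[1,j-M]}$. Also, $\gamma_j$ determines whether $j$ is recurrent, and it determines $A_j$ if $j$ is not.
- **(A2)** $\kappa_i\ne\kappa_j$ for $0<j-i\le P$. Any $2M$ or fewer vectors $A_j$ with distinct $\kappa_j$ are linearly independent.

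The *main syndrome* is the $2M\times h$ matrix
$$H(\mathbf x)=\sum_jA_j\otimes X_j\pmod{t\Gamma q^h}.$$
By (2), it has $2t\log q+O(t^{19/20})$ bits. A sum of fewer than $t$ terms $\pm A_j\otimes X_j$ that vanishes modulo $t\Gamma q^h$ vanishes over $\mathbb Z$.

**Lemma III.5.** Suppose a conflict has $\phi(\mathbf x)=\phi(\mathbf x')$ and $H(\mathbf x)=H(\mathbf x')$. Let $d$ be the first position where $\mathbf x$ and $\mathbf x'$ differ. Then $[d-k,d+k]\subseteq[1,n]$, and one of $\mathbf x,\mathbf x'$ is $t$-periodic on this interval.

*Proof.* We first show that $X=X(\mathbf x)$ and $X'=X(\mathbf x')$ are equal. They have the same tags and the same vectors $A_j$. Let $E$ be the set of indices where they differ. By (A2), it suffices to prove that $|E|\le2M$ and that $\kappa$ is injective on $E$.

Both sequences arise from $X(\mathbf y)$ by $M$-edits with the same length change $\sigma$. If these edits overlap, $E$ lies in an interval of length $2M$, and we are done. Otherwise $\sigma\ne0$ by Lemma III.4. Since the rest of the argument is symmetric in $X$ and $X'$, assume $\sigma>0$.

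There are $a,c$ with $E\subseteq(a,c]$ and $X_i=X'_{i-\sigma}$ for $i\in(a+M,c-M]$. For these $i$, (FP) gives $X_i=X'_{i-\sigma}=X'_i$. Thus the sequences are equal and $M$-periodic on this interval, and $|E|\le2M$.

Let $i,j\in E$ with $j-i>P$. Then $j$ is recurrent and $r_j\le a+M+1$. If $r_j\le i$, both sequences are $M$-periodic on $[i,j-M]$, and (FW) gives $X_i=X'_i$, a contradiction. So $i\in[r_j-M,r_j)$, and $\kappa_i\ne\kappa_j$. Hence $X=X'$.

Since $\mathbf x\ne\mathbf x'$, there is a first pair of corresponding phrases with different lengths $e<e'$. Their reduced lengths agree, so $e\ge3k$ and $e'\ge e+3k$. By (M4) and (FW), they agree in their first $e-\lambda$ symbols. The position after the shorter phrase is marked in only one sequence, so (M1) places $d$ within $\lambda+1$ of it. The periodic part of the longer phrase contains $[d-k,d+k]$. ∎

### F. Addresses

Put $R=2000\Lambda^2M$. A *test of length $e\le R$* consists of:

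- a possible string of $e$ tags, with phrase lengths at most $18t$;
- vectors $E_1,\dots,E_e\in\mathbb Z^{2M}$;
- a rational subspace $\mathcal W$ spanned by $M$ vectors in $\mathbb Z^{2M}$.

All entries must have absolute value at most $2\Gamma$. We also require that some $M$ of the $E_j$ belong to full pieces and are independent modulo $\mathcal W$. There are $2^{\tilde O(M^4)}$ tests.

Two strings $T,T'$ of pieces with the prescribed tags are equivalent if
$$\sum_jE_j\otimes(T_j-T'_j)\in\mathcal W\otimes\mathbb Q^h.$$
An equivalence class is called an *address*. There are $2^{\tilde O(t)}$ addresses in all.

The tags fix the relative positions of all symbols stored in the pieces, and these positions span at most $18tR\le t^2$ symbols. Within an address, $M\ell\ge t$ of the symbols are determined by the others. The sequences that spell a member of a given address at these positions therefore form a pattern set. From now on, $\mathcal F$ consists of these sets and the sets $S_\pi$.

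## IV. The Position-Estimation Code

Put $G=2K(t+1)=O(t^3)$. In this section, a mark means a $G$-mark of the sequence of units.

**Lemma IV.1.** Let $\mathbf z$ arise from $\mathbf z'$ by replacing a substring. Suppose $\mathbf z'$ is $t$-periodic on this substring together with $t^5$ symbols on each side, while $\mathbf z$ is not $t$-periodic on the corresponding range. Then $Z(\mathbf z)$ has more marks than $Z(\mathbf z')$.

*Proof.* Consider the changed units together with $3\Lambda G$ units on each side. Outside this range the marks agree. Inside it, $Z(\mathbf z')$ has no mark, by (U1), (U2) and (M3).

Suppose $Z(\mathbf z)$ has none either. By (M4), it is $G$-periodic on the changed units and at least $2G$ unchanged units on each side. By (FW), it repeats the same group of units as $Z(\mathbf z')$. Then $\mathbf z$ is $t$-periodic on the whole range, a contradiction. ∎

**Theorem IV.1.** There are a set $\mathcal X\subseteq\Sigma_q^n$ with $|\mathcal X|\ge q^n/2$ and a syndrome $f$ of $\log(1+n/q^t)+O(\log^2t)$ bits with the following property. Every conflict in $\mathcal X$ with $f(\mathbf x)=f(\mathbf x')$ satisfies:

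- **(L1)** $\mathbf b=\mathbf b_1\mathbf b_2\mathbf b_3$, where $\mathbf b_2$ is $t$-periodic, and $\mathbf b_1$ and $\mathbf b_3$ each contain at most $k$ occurrences of each $S\in\mathcal F$.
- **(L2)** If $d$ is the first or last position where $\mathbf x,\mathbf x'$ differ and $[d-k,d+k]\subseteq[1,n]$, then neither sequence is $t$-periodic on this interval.

*Proof.* Let $\mathcal X$ consist of the sequences with at most twice the expected number of units. Give the $i$-th unit the weight $w_i\in[1,t+1]$ congruent to its length modulo $t+1$. Put
$$\Theta(\mathbf x)=\sum_{i\text{ marked}}(w_1+\dots+w_i).$$

Cut $Z(\mathbf x)$ before each mark into *sections*, the first of which may be empty. Each section gets two labels. The first is its number of symbols modulo $t+1$.

For the second label, remove $\Lambda G+1$ units from each end of the section. If fewer than $2G$ remain, the label is blank. Otherwise the remaining units are $G$-periodic. Extending them periodically gives a sequence $\omega\in\Sigma_q^{\mathbb Z}$, indexed so that it agrees with $\mathbf x$ on them. Colour the periodic members of $\Sigma_q^{\mathbb Z}$ greedily with $2t+1$ colours, so that distinct sequences related by a shift of at most $t$ get different colours. The second label is the colour of $\omega$.

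The syndrome $f$ consists of:

- the total weight and the number of marks, modulo $G+1$;
- $\Theta(\mathbf x)$ modulo $\lceil t^6(1+n/q^t)\rceil$;
- the syndromes of Lemma III.2 for both label sequences, with all letters flagged, $J=O(\Lambda)$ and $r=t^6$.

Consider a conflict with equal syndromes. Each edit changes units and marks only within $O(\Lambda G)$ units of itself. Both edits therefore change the total weight by the same $\delta$, and the number of marks by the same $\Delta$. Since $\delta\equiv s\pmod{t+1}$, we have $1\le|\delta|\le G/2$.

*Proof of (L1).* Assume $\mathbf b$ is nonempty. Let $p,p'$ index the units of $\mathbf y$ containing its first and last symbols. Let $W$ and $F$ be the weight and the number of marks in $(p,p']$. Then
$$\Theta(\mathbf x')-\Theta(\mathbf x)=\Delta W-\delta F+O(\Lambda^2Gt).$$
By (U3), this is smaller than the modulus in absolute value, so it is zero. Thus $|\Delta W-\delta F|\le t^5$.

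A string covered by $O(t^5)$ units has $O(t^{10})$ occurrences of each $S\in\mathcal F$, because units are sparse. If $\Delta\ne0$, the bound $F\le W/G+1$ gives $W=O(t^5)$, and we take $\mathbf b_1=\mathbf b$. We do the same if $p'-p\le t^5$.

In the remaining case $\Delta=0$, so $F\le t^5$. By Lemma III.2, the first label sequences agree. Equally numbered marks of $\mathbf x$ and $\mathbf x'$ therefore have symbol positions congruent modulo $t+1$. A mark lying between the two changed ranges would have the same number in both, but positions differing by $s$. So there is no such mark.

The second label sequences now differ in only $O(\Lambda)$ consecutive places, so they agree too. Let $\mathbf b_2$ be the concatenation of the units in $[p+t^4,p'-t^4]$. It lies in the trimmed parts of equally numbered sections of $\mathbf x$ and $\mathbf x'$. By (FW), their sequences $\omega,\omega'$ are shifts of each other by $s$. They have the same colour, so they are equal. Thus $\mathbf b_2$ has period $|s|$.

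*Proof of (L2).* Suppose one sequence is $t$-periodic on $[d-k,d+k]$. By (FW), the other is not $t$-periodic on $[d-2t,d+2t]$. If $|\mathbf b|\le k/2$, Lemma IV.1 shows that $\mathbf x$ and $\mathbf x'$ have different numbers of marks, which is false.

If $|\mathbf b|>k/2$, apply Lemma IV.1 to the edit at $d$. It gives $\Delta\ne0$, so $\mathbf b$ has $O(t^{10})$ occurrences of each $S_\pi$. But $\mathbf b$ begins or ends with a $t$-periodic string of length at least $k/2$, a contradiction. ∎

## V. Burst/Localized-Deletion Correcting Codes

**Theorem V.1.** For every $q\ge2$ and all $n,t\ge1$, there is a code $\mathcal C\subseteq\Sigma_q^n$ that corrects an unequal $t$-edit and satisfies
$$\rho(\mathcal C)\le\log(n+q^t)+t\log q+O_q(t^{19/20}).$$

*Proof.* We use $f$, $H$, and further syndromes of $\tilde O(M^3h+M^6)$ bits in total, which are introduced below. Let $\mathcal C$ be a largest subset of $\mathcal X$ on which all of them are constant. By Theorem IV.1 and (2),
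$$\rho(\mathcal C)\le\log(1+n/q^t)+2t\log q+O(t^{19/20}),$$
as required.

Suppose $\mathcal C$ contains a conflict. By Lemma III.5 and (L2),
$$\phi(\mathbf x)\ne\phi(\mathbf x').\tag{3}$$
We reach a contradiction in four steps.

**Step 1: the edits are far apart, and one of them is far from all repeats.**

Put $D=1000Mt$ and $(l_1,l_2,l_3)=(t,5t,17t)$. A *repeat of order $r$* at position $i$ of $\mathbf z$ is an equality
$$\mathbf z_{[i,i+l_r)}=\mathbf z_{[i+\pi,i+\pi+l_r)},\qquad 1\le\pi\le D-rt.$$
After a $t$-edit, a repeat of order $r+1$ leaves a repeat of order $r$ within distance $O(t)$. Indeed, remove the offsets at which either copy meets the edit. At most three intervals remain, and one has length at least $(l_{r+1}-2t)/3=l_r$.

Call an edit *regular* if it is farther than $t^2$ from both ends of $\mathbf y$ and from every repeat of order $2$ in $\mathbf y$.

A position $i$ is a *junction* if it is the first or last position, or if it starts a repeat of order $1$ and the sequence is not $t$-periodic on $[i-2t,i+2t]$. Flag the profile letters of every phrase that contains a junction. A $t$-edit changes the flagged profile by an edit of length $O(D/\ell+P)=O(M^2)$.

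Store the syndrome of Lemma III.2 for the flagged profile, with $J=O(M^2)$ and $r=t^{13}$. Store it also for the profile with all letters flagged. This costs $\tilde O(M^2)$ bits.

**Claim 1.** We have $|\mathbf b|>k$, and at least one edit is regular.

*Proof of Claim.* If $|\mathbf b|\le k$, the second of these syndromes contradicts (3).

Suppose neither edit is regular. Let $d$ be the first or last differing position, and let $\mathbf z\in\{\mathbf x,\mathbf x'\}$. We show that $\mathbf z$ has a junction within distance $2k$ of $d$. This is clear if $d$ is within $k$ of an end. Otherwise $\mathbf z$ has a repeat of order $1$ at some $i$ within $2t^2$ of $d$.

If $i$ is not a junction, extend $[i-2t,i+2t]$ to a maximal $t$-periodic interval $[\alpha,\alpha']$. By (L2), either $\alpha>d-k$ or $\alpha'<d+k$. By (FW), $\alpha$ is a junction in the first case, and $\alpha'-2t+1$ is a junction in the second.

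Applying (L1) to the sets $S_\pi$ shows that $\mathbf b$ contains $O(Dk)$ junctions. Each phrase has at most $M$ pieces, so fewer than $t^{13}$ flagged letters lie between the edits. By (3), the flagged profiles are linked, which contradicts the equality of their syndromes. □

**Claim 2.** Within $M^2$ pieces of a regular edit, both before and after it is made, all phrases have length at most $18t$ and no index is recurrent.

*Proof of Claim.* Neither version has a repeat of order $3$ within distance $t^2/2$ of the edit. By (M4), a nearby phrase longer than $18t$ would give one.

At a recurrent index, at least $38M$ of the repeated pieces belong to complete phrases. By Lemma III.4, these phrases repeat at least $17t$ symbols, at distance at most $18tP\le D-3t$. This is again a repeat of order $3$. □

**Step 2: the two edits have the same inner products.**

Put $(2M)$-marks on the sequence of pieces, and let $F(i)$ count the marks up to $i$. Store the numbers of pieces and of marks modulo $t$. Then both edits change the number of pieces by the same $\sigma$, and the number of marks by the same $\Delta$. Here $|\sigma|\le M$ and $|\Delta|\le3\Lambda$. For every such pair, define
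$$\psi(i)=\begin{cases}i-\sigma F(i)/\Delta,&\Delta\ne0,\\ MF(i),&\Delta=0.\end{cases}$$
An edit with these parameters preserves the value of $\psi$ at every piece farther than $2\Lambda M$ from it. By (M2), $|\psi(j)-\psi(i)|\le2|j-i|+M$.

For $o\in\{0,\frac13,\frac23\}$, cut the sequence of pieces into *blocks* wherever $\lfloor\psi(i)/(300\Lambda M)-o\rfloor$ changes. The triples $(\sigma,\Delta,o)$ give $\tilde O(M)$ block systems.

Within $10\Lambda M$ pieces of an edit, the old and new values of $\psi$ lie in one interval of length at most $90\Lambda M$. So each edit is near a cut for at most one $o$. We may therefore fix a system in which each edit lies in a single block, together with its $10\Lambda M$-neighbourhood, and leaves all other blocks unchanged.

Near the regular edit, (M4) and Claim 2 give a mark in every $5\Lambda M$ consecutive pieces. Hence $\psi(j)-\psi(i)\ge(j-i)/(5\Lambda)-M$ there for $i<j$. Both versions of its block thus have at most $R$ pieces. Since $|\mathbf b|>k$, the other edit lies in a different block.

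The *picture* of a block of at most $R$ pieces lists its values $\phi_i$ and $\gamma_i$, and the inner products of all pairs of its pieces. It has $\tilde O(M^2h)$ bits. Encode pictures as distinct nonzero elements of a field of odd prime order, and encode longer blocks by $0$. For every system, store the sum of these elements and the sum of their squares. This costs $\tilde O(M^3h)$ bits.

In the fixed system, each edit changes only the element of its own block. Say the regular edit changes $\xi$ to $\eta$, and the other changes $\xi'$ to $\eta'$. By Lemma III.4, $\xi\ne\eta$. The equations
$$\eta-\xi=\eta'-\xi',\qquad\eta^2-\xi^2=\eta'^2-\xi'^2$$
give $\xi=\xi'$ and $\eta=\eta'$. In particular, no version of either block has a recurrent index.

It follows that neither edit changes any vector $A_j$ outside its block. For $j$ to the left of the block, and for non-recurrent $j$, this follows from (A1). For recurrent $j$ to its right, $r_j$ is at most $L+2M$ before the end of the block, because the last index of the block is not recurrent. The rule for $\kappa_j$ therefore refers only to indices far to the right of the edit, and induction on $j$ applies.

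**Step 3: the two edits have the same address.**

Let $U,V$ be the two versions of one block, and $U',V'$ those of the other. Name them so that $U,U'$ have the same picture, $V,V'$ have the same picture, and $|U|\ge|V|$. Write $\sigma=|U|-|V|$ from now on. Number the pieces within each block. Let $A_i$ be the common coefficient vectors of $U,U'$, and $B_i$ those of $V,V'$.

There is an $a$ such that $U_i=V_i$ for $i\le a$ and $U_i=V_{i-\sigma}$ for $i>a+M$. Define $a'$ similarly for $U',V'$. The blocks now play symmetric roles, so assume $a\le a'$. Put
$$c=a'+M,\qquad C=(a,a+M],\qquad C'=(a',c].$$
The primed block shows that $\phi^U_i=\phi^V_i$ for $i\le a'$. By (A1), it also shows that $A_i=B_i$ for $i\le c$.

We next check that $U_i=V_i$ for $a+M<i\le a'$, and that $c-a\le P$.

- If $\sigma=0$, then $a'<a+M$, since otherwise $U$ and $V$ would have the same tags.
- If $\sigma>0$, then (FP) gives $U_i=V_{i-\sigma}=V_i$ on this range. The range has fewer than $L$ indices, because $c$ is not recurrent.

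By (A2), the vectors $A_i$ with $i\in C\cup C'$ are independent.

Let $T=(U_i)_{i>c}$, which is a common suffix of $U$ and $V$, and define $T'$ likewise. Put
$$N(T)=\sum_{c<i\le|U|}A_i\otimes U_i-\sum_{c<i\le|V|}B_i\otimes U_{i+\sigma}.$$
The equality $H(\mathbf x)=H(\mathbf x')$ involves fewer than $t$ changed terms. So, over $\mathbb Z$,
$$\sum_{i\in C\cup C'}A_i\otimes(U_i-V_i)+N(T)=\sum_{i\in C'}A_i\otimes(U'_i-V'_i)+N(T').\tag{4}$$

**Claim 3.** $U_i=V_i$ for every $i\in C\setminus C'$.

*Proof of Claim.* Choose a linear functional that is $1$ on $A_i$ and $0$ on the other $A_j$ with $j\in C\cup C'$. Applying it to (4) gives $U_i-V_i=\nu'-\nu$. Here $\nu$ and $\nu'$ are the same rational combination of the pieces of $T$ and of $T'$, respectively.

Equality of pictures gives $\|\nu\|=\|\nu'\|$. Since $U'_i=V'_i$, it also gives
$$\langle\nu,U_i\rangle=\langle\nu',U'_i\rangle=\langle\nu',V'_i\rangle=\langle\nu,V_i\rangle.$$
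Hence $\|\nu'\|^2=\|\nu\|^2+\|U_i-V_i\|^2$, and $U_i=V_i$. □

Let $\mathcal W$ be the span of the $A_i$ with $i\in C'$. By (4) and Claim 3,
$$N(T)-N(T')\in\mathcal W\otimes\mathbb Q^h.$$
It remains to verify that the coefficients of $N$, together with $\mathcal W$, form a test.

Let $j\in(c+2P,\,c+2P+4M]$. The coefficient of $U_j$ is $A_j-B_{j-\sigma}$. Since $\phi_i^U=\phi_{i-\sigma}^V$ for $i>c+P$, we have $\kappa^U_j=\kappa^V_{j-\sigma}$.

On the other hand, $\gamma^U_j\ne\gamma^V_{j-\sigma}$. To see this, note that the window encoded by $\gamma_j^U$ contains $(a'-L,c]$. If $\sigma=0$, equality would make all tags of $U'$ and $V'$ agree. If $\sigma>0$, it would give $\phi^V_i=\phi^V_{i-\sigma}$ on $(a'-L,a']$, and $c$ would be recurrent by (FP).

These $4M$ coefficients are therefore nonzero multiples of Vandermonde vectors with distinct nodes. At least $2M$ of them belong to full pieces, and these span $\mathbb Q^{2M}$. So $M$ of them are independent modulo $\mathcal W$. Thus $T$ and $T'$ belong to a common address, of length $e=|T|$.

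**Step 4: separating blocks with the same address.**

For each block system and each $e\le R$, define a graph. Its vertices are the blocks with at least $e$ pieces whose last $e$ pieces, called the *tail*, are not $M$-periodic. Join two vertices if some address contains both tails and contains the tails of fewer than $3k$ vertices between them.

A tail lies in at most one address for each test, so the degree is $2^{\tilde O(M^4)}$. Colour the graph greedily from left to right. Store
$$\sum_{\text{vertices}}(\text{colour})\cdot(\text{total length of the phrases beginning in the block})$$
modulo the least prime exceeding both $t$ and the largest possible colour. Over all systems and all $e$, this costs $\tilde O(M^6)$ bits.

Take the system fixed in Step 2 and the length $e$ from Step 3. The edits change no tail, so $\mathbf x$, $\mathbf x'$ and $\mathbf y$ have the same coloured graph. The two edited blocks are vertices, since $e\ge L+2M$ and their last indices are not recurrent. Each edit changes the sum by $s$ times the colour of its block. So the two blocks have the same colour.

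Now let $S\in\mathcal F$ be the pattern set of their common address. Distinct vertices between them with this address give distinct occurrences of $S$ in $\mathbf b$. By (L1), at most $2k$ of these lie in $\mathbf b_1$ or $\mathbf b_3$. Another $O(t^2)$ lie within distance $2t^2$ of an end of $\mathbf b_2$.

There are no others. Deeper inside $\mathbf b_2$, (M1) makes the phrase boundaries repeat with the period of $\mathbf b_2$. One period contains at most $m^3+m^2\le M$ pieces, so a tail there is $M$-periodic and does not belong to a vertex.

Fewer than $3k$ vertices with this address therefore lie between the two blocks. The blocks are adjacent and have the same colour, which is a contradiction. ∎

Combining Theorem V.1 with Lemma II.2 gives the following.

**Corollary V.1.** Fix $q\ge2$, and let $n\ge3t$.

1. If $n\ge q^t$, the minimum redundancy of a $t$-localized-deletion correcting code is $\log n+t\log q+O_q(t^{19/20})$. The same holds for $(\le t)$-burst-deletion correcting codes.
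2. The minimum redundancy of a code correcting an unequal $t$-edit is $\max\{\log n+t\log q,\ 2t\log q\}+O_q(t^{19/20})$.

## VI. Conclusion

For a fixed alphabet, the best constant in the redundancy $\log n+O_{q,t}(1)$ is $(1+o(1))\,t\log q$ as $t\to\infty$. In long codes, an arbitrary deletion pattern within a window thus costs, to first order in $t$, no more than deleting the whole window.

We have not shown that the term $O_q(t^{19/20})$ can be reduced to $O_q(1)$. For localized deletions with $n$ much smaller than $q^t$, our upper and lower bounds do not meet. The proof needs the edit to change the length, and it does not provide an efficient encoder or decoder.

## References

[1] V. I. Levenshtein, "Binary codes capable of correcting deletions, insertions, and reversals," *Soviet Physics Doklady*, 1966.

[2] G. Tenengolts, "Nonbinary codes, correcting single deletion or insertion," *IEEE Trans. Inf. Theory*, 1984.

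[3] V. I. Levenshtein, "Asymptotically optimum binary code with correction for losses of one or two adjacent bits," *Problemy Kibernetiki*, 1967.

[4] C. Schoeny, A. Wachter-Zeh, R. Gabrys and E. Yaakobi, "Codes correcting a burst of deletions or insertions," *IEEE Trans. Inf. Theory*, 2017.

[5] A. Lenz and N. Polyanskii, "Optimal codes correcting a burst of deletions of variable length," arXiv:2001.06641.

[6] R. Bitar, S. Kas Hanna, N. Polyanskii and I. Vorobyev, "Optimal codes correcting localized deletions," arXiv:2105.02298.

[7] Z. Ye, Y. Sun and G. Ge, "Correcting bursty/localized deletions: A new error-position-estimation code," arXiv:2507.04797.

[8] Y. Tang *et al.*, "Correcting a substring edit error of bounded length," *IEEE Trans. Commun.*, 2025.

[9] Y. Li, Y. Tang, H. Lou, R. Gabrys and F. Farnoud, "Asymptotically optimal codes correcting one substring edit," arXiv:2507.13808.

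[10] Z. Ye and G. Ge, "Substring edit correcting codes and optimal single burst-deletion correcting codes," arXiv:2610.05696.

[11] K. Mehlhorn, R. Sundar and C. Uhrig, "Maintaining dynamic sequences under equality tests in polylogarithmic time," *Algorithmica*, 1997.

[12] O. Birenzwige, S. Golan and E. Porat, "Locally consistent parsing for text indexing in small space," arXiv:1812.00359.

[13] R. Cole and U. Vishkin, "Deterministic coin tossing with applications to optimal parallel list ranking," *Information and Control*, 1986.

[14] N. Linial, "Locality in distributed graph algorithms," *SIAM J. Comput.*, 1992.

[15] B. Awerbuch, A. V. Goldberg, M. Luby and S. A. Plotkin, "Network decomposition and locality in distributed computation," *Proc. FOCS*, 1989.

[16] J. Sima, R. Gabrys and J. Bruck, "Syndrome compression for optimal redundancy codes," *Proc. ISIT*, 2020.

[17] Y. Li, R. Gabrys and F. Farnoud, "Constructing low-redundancy codes via distributed graph coloring," arXiv:2512.04197.

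[18] F. A. Behrend, "On sets of integers which contain no three terms in arithmetical progression," *Proc. Natl. Acad. Sci. USA*, 1946.

[19] S. Yekhanin, "Nonlinear fixed-distance codes via real lifts of moment configurations," arXiv:2610.19960.

[20] N. J. Fine and H. S. Wilf, "Uniqueness theorems for periodic functions," *Proc. Amer. Math. Soc.*, 1965.
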